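\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{A criterion for the Y-shaped spectral portrait of the model
Orr--Sommerfeld problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Small disturbances of a viscous flow with velocity \(q(x)\) between the walls
\(x=\pm1\) are governed by the Orr--Sommerfeld equation
\[
 (\partial_x^2-\alpha^2)^2v=
 i\alpha R\left[(q-\lambda)(\partial_x^2-\alpha^2)-q''\right]v,
\]
in which \(\alpha\) is the wave number and \(R\) the Reynolds number. The
standard model for its spectrum at large \(R\) is the problem
\begin{equation}\label{model}
 i\eps^2y''+q(x)y=\lambda y,\qquad y(-1)=y(1)=0,
\end{equation}
with \(\eps^2=(\alpha R)^{-1}\to0\). Throughout, \(q\) is continuous and strictly
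increasing on \([-1,1]\). We put \(a=q(-1)\), \(b=q(1)\) and \(p=q^{-1}\).
Multiplying \eqref{model} by \(\bar y\) and integrating, one sees that the
eigenvalues lie in the semistrip
\(\Pi=\{a<\Re\lambda<b,\ \Im\lambda<0\}\). (Changing the sign of \(i\eps^2\)
replaces them by their conjugates.)

By a \emph{tie} we mean a union \(\Gamma=\gamma_-\cup\gamma_+\cup\gamma_\infty\)
of three simple arcs which join a point \(\lambda_0\in\Pi\) to \(a\), \(b\) and
\(\infty\) respectively, meet only at \(\lambda_0\), and lie in \(\Pi\) except for
the ends \(a,b\). The domain enclosed by \(\gamma_-\), \(\gamma_+\) and \([a,b]\)
is denoted by \(\Omega\). We say that \(\Gamma\) \emph{carries the spectrum} if
each compact set disjoint from \(\Gamma\) contains \(o(1/\eps)\) eigenvalues,
counted with multiplicity.

Shkalikov \cite[Theorem~1]{Sh} (see also \cite{Sh2}) states that the spectrum
concentrates on a tie for every profile of his class \(AM\). This class consists
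of the profiles analytic on \([-1,1]\) whose continuation maps some domain onto
the whole of \(\Pi\), bijectively and continuously up to the boundary. Linear,
quadratic and general polynomial profiles are treated in \cite{DS,TS,ST}. All
these results are sufficient conditions. Necessity was studied by Ishkin and
Marvanov \cite{IM}, who deduce analyticity of a monotone \(C^1\) profile near the
interval from quantization conditions assumed for complex \(\eps\) in a sector.

Our goal is a necessary and sufficient condition for a tie to carry the spectrum,
with real \(\eps\) only and with no smoothness assumed of the profile or of the
arcs. It will follow that the condition \(AM\) is neither necessary nor
sufficient. We also give an explicit condition that can replace it.

Write \(k=1/\eps\) and \(\lambda=c-is\). For \(\Im\lambda\le0\) put, with the
principal branch of the root,
\[
 \omega(x)=\sqrt{i(\lambda-q(x))},\qquad
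 \zeta(x)=\int_{-1}^x\omega\,dx,\qquad Q(\lambda)=\zeta(1).
\]
For real \(\lambda\in(a,b)\) put also
\[
 Q^-(\lambda)=\int_{-1}^{p(\lambda)}\omega\,dx,\qquad
 Q^+(\lambda)=\int_{p(\lambda)}^{1}\omega\,dx .
\]
The function \(Q\) is holomorphic in the lower half-plane, and
\(\partial_c\Im Q>0\). Hence the set \(\Im Q=0\) is an analytic curve \(c=c(s)\),
\(s>0\), in \(\Pi\). The functions \(Q^\pm\) continue holomorphically into
\(\Omega\) whenever \(p\) does (Lemma~\ref{abel} below).

For \(\lambda\notin[a,b]\) and any continuous branch of \(\omega\), the vector
\(Y\) with components \(Y_{1,2}=\omega^{1/2}y\pm i\eps\omega^{-1/2}y'\) satisfies
\begin{equation}\label{sys}
 dY=-ik\sigma_3Y\,d\zeta+\sigma_1Y\,d\nu,\qquad
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Here \(\nu=\frac12\log\omega\) is continuous and of bounded variation. Where \(q\)
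is analytic, \(d\nu=r(\zeta)\,d\zeta\) with \(r=-iq'/(4\omega^3)\). We call a
function \(r\) \emph{admissible} in a domain if it is meromorphic there and, for
every \(k\in\mathbb C\), all solutions of \eqref{sys} with \(d\nu=r\,d\zeta\) are
single-valued and meromorphic near each of its poles. In particular, holomorphic
functions are admissible.

Let \(\lambda\in\Pi\). Then \(|\arg\omega|<\pi/4\), and \(\arg\omega\) decreases
strictly and changes sign at \(x=p(c)\). So \(\zeta(x)\) traces the graph of a
strictly concave function from \(0\) to \(Q\). We call this curve the
\emph{arch}. Its top has height \(t^*=\Im\zeta(p(c))\), and its higher end has
height \(t_*=\max(0,\Im Q)\). For \(t_*\le t<t^*\) let \(K(t)\) be the open convex
set under the arch and above the line \(\Im\zeta=t\). If \(q\) is real analytic on
\((-1,1)\), we call \(\lambda\) \emph{transparent} when \(r\) continues from the
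arch to an admissible function in \(K(t_*)\).

\begin{theorem}\label{main}
Let \(q\) be continuous and strictly increasing. A tie \(\Gamma\) carries the
spectrum of \eqref{model} if and only if the following three conditions hold.
\begin{enumerate}
\item[\rm(i)] \(q\) is real analytic on \((-1,1)\), and \(p\) continues
holomorphically across \((a,b)\) into \(\Omega\).
\item[\rm(ii)] \(\Im Q=0\) on \(\gamma_\infty\), \(\pm\Im Q\ge0\) on
\(\gamma_\pm\), and \(\Im Q^\pm(\lambda)\to0\) as \(\lambda\in\Omega\) tends to any
point of \(\gamma_\pm\).
\item[\rm(iii)] Every point of \(\Gamma\cap\Pi\) is transparent.
\end{enumerate}
In this case the eigenvalue counting measure, multiplied by \(\eps\), converges
weakly to the atomless measure on \(\Gamma\) equal to \(|dQ^\pm|/\pi\) on
\(\gamma_\pm\) and to \(|dQ|/\pi\) on \(\gamma_\infty\). If in addition \(q\) is
analytic at \(\pm1\), then for every \(\delta>0\) and all small \(\eps\) the whole
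spectrum lies within distance \(\delta\) of \(\Gamma\).
\end{theorem}

The analyticity in (i) comes from the following local dichotomy.

\begin{theorem}\label{local}
Let \(q\) be continuous and strictly increasing, and let \(a<c<b\). If \(q\) is
analytic at \(p(c)\) and \(q'(p(c))>0\), then some neighbourhood of \(c\) contains
no eigenvalues for small \(\eps\). Otherwise every neighbourhood of \(c\) contains
at least \(C/\eps\) eigenvalues for all small \(\eps\), where \(C>0\) depends on
the neighbourhood.
\end{theorem}

Condition (iii) may involve values of \(q\) outside \(\Pi\), about which the
condition \(AM\) says nothing. This leads to an example showing that
\cite[Theorem~1]{Sh} needs a further hypothesis.

\begin{theorem}\label{counter}
Define \(q(x)>0\) by \(q+\eta\log q=x\). For all small \(\eta>0\) this profile
belongs to \(AM\), and no tie carries its spectrum.
\end{theorem}

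Here is a condition, imposed on a bounded set only, which gives both the tie and
the quantization rules of \cite{Sh}.

\begin{theorem}\label{square}
Let \(q\) be real on \([-1,1]\) and holomorphic near the closure of the square
\(|\Re z|+|\Im z|<1\). Suppose that \(q'\ne0\) and \(|\arg q'|<\pi/4\) in the open
square. Then some tie satisfies {\rm(i)--(iii)}. Moreover, outside any fixed
neighbourhoods of \(a\), \(b\), \(\lambda_0\), the eigenvalues are simple for small
\(\eps\) and coincide, up to a uniform error \(O(\eps^2)\), with the roots of
\[
 Q^\pm(\lambda)=\pi\eps(n-1/4)\ \text{ on }\gamma_\pm,\qquad
 Q(\lambda)=\pi\eps n\ \text{ on }\gamma_\infty,\qquad n\in\mathbb Z .
\]
\end{theorem}

These profiles form a convex cone. It contains all increasing quadratics,
\(\sin(\pi x/2)\), and \(e^{\beta x}\) for \(0<\beta\le\pi/4\). For small
\(\beta>0\) it also contains \(x+\beta\sum_n2^{-n}(x/2)^{n!}\). The last function
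is bounded in the disc \(|z|<2\) and cannot be continued beyond it, so it is not
in \(AM\).

\medskip
We turn to the proofs and begin with the WKB estimates in the form we need.

\begin{lemma}\label{wkb}
Consider \eqref{sys} on a rectifiable path from \(\zeta_0\) to \(\zeta_1\) on which
\(\nu\) is continuous with total variation \(v<\infty\). Put
\(m=e^{ik(\zeta-\zeta_0)}Y\).
\begin{enumerate}
\item[\rm(a)] For every \(k\in\mathbb C\) the transfer matrix differs from
\(e^{-ik(\zeta_1-\zeta_0)\sigma_3}\) by at most
\((e^v-1)\exp\int|\Im(k\,d\zeta)|\) in norm.
\item[\rm(b)] Let \(k\to\infty\) in a closed sector or ray such that
\(\Im(k\zeta)\) increases strictly along the path for each \(k\ne0\) in it. Let
\(Y(\zeta_0)\) be bounded. Then \(m_2(\zeta_1)\) and the total variation of \(m_1\)
tend to zero. Both are \(O(1/k)\) if \(d\nu=r\,d\zeta\) with bounded \(r\) and
\(\Im(k\,d\zeta)\ge C|k\,d\zeta|\) for some \(C>0\).
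\item[\rm(c)] If the path is a segment and \(r\in C^1\), the factor \(e^v-1\) in
{\rm(a)} can be replaced by \(C|k|^{-1}(\max|r|+\int|dr|)\), where \(C\) depends
only on a bound for \(v\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by iterating the variation of constants formula. If
\(\Im(k\zeta)\) does not decrease, then \(m\) is bounded by (a), and
\begin{equation}\label{volt}
 dm_1=m_2\,d\nu,\qquad
 m_2(\zeta)=e^{2ik(\zeta-\zeta_0)}m_2(\zeta_0)
 +\int_{\zeta_0}^\zeta e^{2ik(\zeta-\zeta')}m_1(\zeta')\,d\nu(\zeta').
\end{equation}
Dominated convergence gives the first claim of (b), and integrating the modulus
of the exponential gives the second. For (c), note that the substitution
\((Y,k)\mapsto(\sigma_1Y,-k)\) preserves \eqref{sys}. So we may assume that
\(\Im(k\zeta)\) does not decrease. Integrate by parts once in the formula for
\(m_2\), and then once in the resulting formula for \(m_1\).
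\end{proof}

Let \(\varphi,\psi\) solve the equation in \eqref{model} with
\(\varphi(-1)=\psi(1)=0\) and \(\varphi'(-1)=\psi'(1)=k\). The eigenvalues are the
zeros of \(\Delta_k(\lambda)=\varphi(1)=-\psi(-1)\), and the corresponding vectors
satisfy \(\det(Y^\varphi,Y^\psi)=-2i\Delta_k\). Put
\[
 u_k=\frac1k\log|\Delta_k|,\qquad U(\lambda)=\int_{-1}^1|\Im\omega|\,dx,\qquad
 P(\lambda)=\int_{-1}^1\sqrt{i(q-\lambda)}\,dx .
\]
The function \(U\) does not depend on the branch of \(\omega\) and is continuous in
\(\mathbb C\). In \(\Pi\) it is bounded and equals \(2t^*-\Im Q\). The function \(P\),
with the principal root, is holomorphic off \(\overline\Pi\), and \(\Re P=U\) there.
By Lemma~\ref{wkb}(a), \(\limsup u_k\le U\) off \([a,b]\). For
\(\lambda\notin\overline\Pi\) we can choose the branch with \(\Im\omega>0\), and
Lemma~\ref{wkb}(b) gives
\begin{equation}\label{outside}
 \Delta_ke^{-kP}\to\mathrm{const}\cdot\bigl((\lambda-a)(\lambda-b)\bigr)^{-1/4}\ne0 .
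\end{equation}

We use four facts about subharmonic functions.
\begin{enumerate}
\item[(P1)] A sequence which is locally bounded above and does not tend to
\(-\infty\) everywhere has a subsequence converging in \(L^1_{\rm loc}\) to a
subharmonic function \(u\). Along it, \(\limsup u_k\le u\) everywhere, with equality
outside a polar set. The inequality is locally uniform where \(u\) is harmonic
\cite[Theorem~4.1.9]{H}, \cite[Theorem~3.4.3]{R}.
\item[(P2)] For functions bounded above, a polar part of the boundary may be ignored
in the maximum principle, provided that the boundary itself is not polar
\cite[Theorem~3.6.9]{R}.
\item[(P3)] At a boundary point of a domain, the upper limit of \(u\) from inside
the domain equals the value of \(u\) \cite[Theorem~3.8.3]{R}.
\item[(P4)] If the restriction of \(u\) to the support of its Riesz measure is finite
and continuous, then \(u\) is continuous \cite[Theorem~3.1.3]{R}.
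\end{enumerate}
The functions \(u_k\), \(k\ge1\), are locally bounded above by Gronwall's inequality,
and their Riesz measures are \(\eps\) times the counting measures. Their
\(L^1_{\rm loc}\) limits along sequences \(k\to+\infty\) will be called \emph{limit
functions}. By (P1) and \eqref{outside}, every sequence has a subsequence with a
limit function \(u\), and
\begin{equation}\label{uU}
 u\le U\ \text{ in }\mathbb C,\qquad u=U\ \text{ outside }\overline\Pi .
\end{equation}

\begin{lemma}\label{abel}
Let \(D\) be a bounded simply connected domain, symmetric about \(\mathbb R\), with
\(J=D\cap\mathbb R\subset(a,b)\). Then \(P\) continues holomorphically from the upper
half of \(D\) to \(D\) if and only if \(p\) continues from \(J\) to \(D\). In this case
\(Q^\pm\) continue to \(D\), and in its lower half
\begin{equation}\label{PQ}
 Q^-+Q^+=Q,\qquad \Re P=2\Im Q^--\Im Q=\Im Q-2\Im Q^+ .
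\end{equation}
If the segment from \(c\) to \(\lambda=c-is\) lies in \(D\), then
\begin{equation}\label{depth}
 \Im Q^-(\lambda)=t^*-\int_0^s\sqrt{s-t}\,\Re p'(c-it)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For \(f\in C[a,b]\) let \(\mathcal Af(c)=\int_a^cf(w)(c-w)^{-1/2}dw\). We claim that if
\(f\) continues from \(J\) to \(D\), then so does \(\mathcal Af\). Fix \(c_0\in J\). The
integral over \([a,c_0]\) is holomorphic off \((-\infty,c_0]\). In the remaining
integral put \(c=\chi(z)\) and \(w=\chi(\tau z)\), where \(\chi\) maps the unit disc
conformally onto \(D\), \(\chi(0)=c_0\) and \(\chi'(0)>0\). Since
\((\chi(z)-\chi(z'))/(z-z')\) has no zeros in the bidisc, the result is \(\sqrt z\)
times a function holomorphic in the disc. Thus \(\mathcal Af\) continues to
\(D\setminus(-\infty,c_0]\). As \(c_0\) is arbitrary, the claim follows.

On \((a,b)\) we have
\[
 Q^-(\lambda)=e^{i\pi/4}\int_a^\lambda\sqrt{\lambda-w}\,dp(w)
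 =\tfrac12e^{i\pi/4}\mathcal A(p+1)(\lambda),\qquad
 \mathcal A^2f(\lambda)=\pi\int_a^\lambda f\,dw .
\]
So \(p\) continues if and only if \(Q^-\) does, and by symmetry the same holds for
\(Q^+\). The boundary values of \(P\) from above satisfy
\[
 P=-i(Q^--Q^+),\qquad e^{-i\pi/4}Q^-=\Re(e^{i\pi/4}P).
\]
Since \(D\) is symmetric, the real part on \(J\) of a function holomorphic in \(D\)
continues to \(D\). This proves the equivalence, and \eqref{PQ} follows by
uniqueness. To get \eqref{depth}, take the integral for \(Q^-\) along \([a,c]\) and
then vertically down.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let \(x_0=p(c)\). Suppose first that \(q\) is analytic at \(x_0\) and \(q'(x_0)>0\).
Deform \([-1,1]\) into the path \(z=x-i\delta\chi(x)\), where \(\chi\) is a smooth
cut-off supported close to \(x_0\) and equal to \(1\) on an interval around \(x_0\).
For small \(\delta\) the function \(i(q(z)-c)(dz/dx)^2\) avoids \((-\infty,0]\).
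Indeed, its real part is positive on that interval, and its imaginary part is nonzero
elsewhere. The same is then true with \(c\) replaced by any nearby \(\lambda\), so
\(\Im\zeta\) increases strictly along the path for a suitable branch. By
Lemma~\ref{wkb}, the functions \(\Delta_ke^{ik\zeta(1)}\) are uniformly bounded near
\(c\) and converge to a function without zeros. Vitali's theorem gives the first
assertion.

Now suppose that a small disc \(D\) centred at \(c\) contains \(o(k)\) eigenvalues along
some sequence. A corresponding limit function \(u\) is harmonic in \(D\). By
\eqref{uU}, \(P\) continues to \(D\) and \(u=\Re P\) there. By Lemma~\ref{abel}, \(p\)
is analytic at \(c\). It remains to exclude \(p'(c)=0\).

In that case \(p-x_0\) has a zero of odd order \(n\ge3\) at \(c\), and
\(\Re p'(c-it)\sim Ct^{n-1}\) with \(C\ne0\). By \eqref{uU}, \eqref{PQ} and
\eqref{depth}, \(u(\lambda)<U(\lambda)\) at \(\lambda=c-is\) for small \(s>0\). We shall
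contradict (P1) by proving that at such a point
\begin{equation}\label{refl}
 |\Delta_k(\lambda)|\asymp k^{-\beta}e^{kU(\lambda)},\qquad\beta=1/n .
\end{equation}
Put \(\tilde\zeta=\zeta-\zeta(x_0)\). Apply Lemma~\ref{wkb}(b) to \(Y^\varphi\) from
\(-1\) to \(x_0\) and to \(Y^\psi\) from \(1\) to \(x_0\), and normalize both vectors
\(m\) by \(m_1(x_0)=1\). Their first components join into a continuous function \(M\) on
\([-1,1]\), with \(M(x_0)=1\) and total variation \(o(1)\). Computing the determinant at
\(x_0\) by \eqref{volt}, we obtain, for some \(\kappa>0\),
\[
 |\Delta_k|\asymp e^{kU}\Bigl|\int_{-1}^1M\,dF_k+O(e^{-\kappa k})\Bigr|,\qquad
 F_k(x)=\int_{-1}^xe^{-2ik\tilde\zeta}\,d\nu .
\]
Near \(t=x-x_0=0\) the profile is an analytic function of the real root \(t^{1/n}\), with
nonzero derivative. Hence \(\nu'\sim C_1|t|^{\beta-1}\) with \(C_1\ne0\),
\((\nu'/\omega)'=O(|t|^{\beta-2})\), and \(\tilde\zeta\sim\sqrt s\,t\). Also
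\(\Im\tilde\zeta<0\) for \(t\ne0\).

The part of \(F_k\) coming from \(|t|\ge\delta\) is exponentially small. Any subinterval
of \(L/k\le|t|\le\delta\) contributes \(O(k^{-\beta}L^{\beta-1})\), by integration by
parts. On \(|t|\le L/k\) we substitute \(t=\tau/k\). Letting \(k\to\infty\) and then
\(L\to\infty\), we find that \(\sup|F_k|=O(k^{-\beta})\) and
\[
 k^\beta F_k(1)\to2C_1\int_0^\infty\tau^{\beta-1}\cos(2\sqrt s\,\tau)\,d\tau .
\]
The last integral is a positive multiple of \(\cos(\pi\beta/2)\), so it is not zero.
Since \(\int M\,dF_k=F_k(1)+o(\sup|F_k|)\), this proves \eqref{refl}.
\end{proof}

The next lemma is the main step towards the necessity of (iii). It turns the exponential
smallness of one Wronskian into analytic continuation of the coefficient. Let \(S_j\) be
the closed \(j\)-th quadrant of the \(k\)-plane and \(\ell_j=S_j\cap S_{j+1}\), with
indices taken modulo \(4\).

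\begin{lemma}\label{rect}
Let \(r\) be admissible near the rectangle
\(\mathcal R=\{0\le\Re\zeta\le l,\ 0\le\Im\zeta\le d\}\), with no poles on its boundary.
Let \(f_1,f_4\) be solutions of \eqref{sys}, entire in \(k\), such that
\(f_1(0,k)\to(1,0)^T\) as \(k\to\infty\) in \(S_1\), and \(f_4(l,k)\to(1,0)^T\) as
\(k\to\infty\) in \(S_4\). Suppose that for some \(\tau>0\)
\[
 \det(f_1,f_4)=O(e^{-2\tau k}),\qquad k\to+\infty .
\]
Then \(r\) continues from the interior of \(\mathcal R\) to an admissible function in
\(\mathcal R'=\{0<\Re\zeta<l,\ -\tau<\Im\zeta<d\}\).
\end{lemma}

\begin{proof}
\emph{Step 1.} Label the corners \(z_1=0\), \(z_2=id\), \(z_3=l+id\), \(z_4=l\). For
\(j=2,3\) let \(f_j\) be the solution equal to \((1,0)^T\) at \(z_j\). Choose a small
closed disc \(B\) inside \(\mathcal R\), with centre \(\zeta_0\), such that the segments
from the corners to \(B\) contain no poles. For \(\zeta\in B\) and \(k\in S_j\) we have
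\(\Im k(\zeta-z_j)\ge C|k|\) with \(C>0\).

Let \(g_j\) be \(f_j\) divided by the value of its first component at \(\zeta_0\). By
Lemma~\ref{wkb}(b), for large \(k\in S_j\) this value has modulus
\(\asymp e^{\Im k(\zeta_0-z_j)}\). By the same lemma, the matrix solution
\(\Psi_j=\bigl(g_j(\zeta,k),\,\sigma_1g_{j+2}(\zeta,-k)\bigr)\) satisfies
\begin{equation}\label{Psi}
 \Psi_j=(I+O(1/k))\,\Lambda,\qquad \Lambda=e^{-ik(\zeta-\zeta_0)\sigma_3},
 \qquad\zeta\in B,\quad k\in S_j .
\end{equation}
On \(\ell_j\) we have \(\Psi_{j+1}=\Psi_jv(k)\), where \(v=I+O(1/k)\) and
\[
 v_{21}(k)=\frac{\det(g_j,g_{j+1})(k)}{\det\Psi_j(k)},\qquad
 v_{12}(k)=\frac{\det(g_{j+2},g_{j+3})(-k)}{\det\Psi_j(k)} .
\]
For \(k\in\ell_j\) the function \(\Im(k\zeta)\) is constant on the side
\([z_j,z_{j+1}]\). Hence \(\det(f_j,f_{j+1})=O(1)\) by Lemma~\ref{wkb}(a). The matrix
\(J=\Lambda v\Lambda^{-1}\) is entire in \(\zeta\), and we conclude that
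\[
 J_{21}(\zeta,k)=O\bigl(e^{-2\Im k(\zeta-z_j)}\bigr),\qquad k\in\ell_j .
\]
For \(j=4\) the hypothesis supplies the further factor \(e^{-2\tau k}\). The entry
\(J_{12}(\zeta,-k)\) obeys the same bounds. Consequently \(J=I+O(1/k)\) on all four rays,
locally uniformly for \(\zeta\) in the larger rectangle \(\mathcal R'\).

\emph{Step 2.} Fix an open rectangle \(\mathcal R''\Subset\mathcal R'\) containing \(B\).
Let \(\Sigma\) be the part \(|k|\ge\rho\) of the four rays, oriented outwards. Let
\(\mathcal C\) be the Cauchy integral over \(\Sigma\), and \(\mathcal C_-\) its boundary
value from the right. The norm of \(\mathcal C_-\) in \(L^2(\Sigma)\) is bounded
independently of \(\rho\). Also \(J-I\) lies in \(L^2(\Sigma)\) and is \(O(1/\rho)\) in
\(L^\infty(\Sigma)\). So for large \(\rho\) the equation
\(\mu=I+\mathcal C_-(\mu(J-I))\) is solved by the Neumann series, and \(\mu-I\in L^2\)
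depends holomorphically on \(\zeta\in\mathcal R''\). The matrix
\(N=I+\mathcal C(\mu(J-I))\) satisfies \(N_+=N_-J\) on \(\Sigma\). By the Cauchy--Schwarz
inequality, \(|N-I|\le C\delta(k)^{-1/2}\), where \(\delta(k)\) is the distance from \(k\)
to the axes. Put
\[
 H(\zeta,k)=N(\zeta,k)\,\Lambda\,\Psi_j(\zeta_0,k)^{-1},\qquad k\in S_j .
\]
The jumps cancel, and the boundary values are attained in \(L^2_{\rm loc}\). Hence \(H\) is
holomorphic for \(\zeta\in\mathcal R''\), \(|k|>\rho\).

Let \(E(\zeta,k)\) be the fundamental matrix of \eqref{sys} with \(E(\zeta_0,k)=I\). For
\(\zeta\in B\) it is entire in \(k\), has determinant \(1\), and equals
\(\Psi_j(\zeta,k)\Psi_j(\zeta_0,k)^{-1}\). Therefore
\[
 H=FE,\qquad F=N\Lambda\Psi_j^{-1},\qquad\zeta\in B,
\]
and \(F\) is holomorphic for \(|k|>\rho\). By \eqref{Psi}, both \(F-I\) (for
\(\zeta\in B\)) and \(\det H-1\) (for \(\zeta\in\mathcal R''\)) are
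\(O(\delta^{-1/2}+\delta^{-1})\). A holomorphic function with this bound tends to zero
uniformly as \(k\to\infty\). To see this, apply the mean value inequality to the square root
of its modulus on the disc of radius \(|k|/2\) about \(k\). Thus \(F(\zeta,\infty)=I\), and
\(H\) is invertible for \(\zeta\in\mathcal R''\) and \(|k|\ge\rho_1\), for any large
\(\rho_1\).

\emph{Step 3.} Let \(\mathcal P\) be the projection of \(L^2\) on the circle \(|k|=\rho_1\)
onto the Hardy space of matrix functions in the disc. The Toeplitz operators
\(\mathcal T(\zeta)X=\mathcal P(HX)\) on this space have continuous invertible symbols. So
they form a holomorphic family of Fredholm operators on \(\mathcal R''\).

For \(\zeta\in B\) the matrices \(E^{\pm1}\) are holomorphic inside the circle, and
\(F^{\pm1}\) are holomorphic outside it, including at \(\infty\). Hence \(\mathcal T(\zeta)\)
is invertible, and \(\mathcal T(\zeta)E^{-1}=\mathcal PF=I\). By the analytic Fredholm
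theorem, \(E^{-1}=\mathcal T(\zeta)^{-1}I\) continues meromorphically to \(\mathcal R''\) for
each \(|k|<\rho_1\). The same follows for \(E\) and for \(r=(E'E^{-1})_{12}\). Since
\(\rho_1\) and \(\mathcal R''\) can be enlarged at will, \(r\) is admissible in
\(\mathcal R'\).
\end{proof}

\begin{lemma}\label{growth}
Let \(q\) be real analytic on \((-1,1)\). A point \(\lambda\in\Pi\) is transparent if and
only if
\[
 \limsup_{k\to+\infty}u_k(\lambda)\le|\Im Q(\lambda)| .
\]
The left-hand side is always nonnegative.
\end{lemma}

\begin{proof}
Note that \(|\Im Q|=2t_*-\Im Q\). Suppose that \(\lambda\) is transparent. Replace the part
of the arch above a height \(t>t_*\) by its chord, choosing \(t\) so that the chord contains
no poles. This does not change the transfer matrix. Lemma~\ref{wkb}(a) gives
\(\limsup u_k\le2t-\Im Q\), and we let \(t\to t_*\).

Conversely, assume the inequality. The function \(r\) is holomorphic near the top of the
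arch. So there is a least \(t_0\in[t_*,t^*)\) such that \(r\) is admissible in \(K(t_0)\).
Suppose that \(t_0>t_*\). Then the ends of the chord at height \(t_0\) are interior points of
the arch, and \(r\) is holomorphic in two disjoint discs \(B_\pm\) around them.

Take \(t_1>t_0\) close to \(t_0\). Let \(\mathcal R\) be a thin rectangle whose lower side is
the chord \([\zeta_-,\zeta_+]\) at height \(t_1\). It lies in \(K(t_0)\cup B_-\cup B_+\), and
we can choose it without poles on its boundary. Put
\[
 f_1=-i\omega(-1)^{1/2}e^{ik\zeta_-}Y^\varphi,\qquad
 f_4=-i\omega(1)^{1/2}e^{ik(\zeta_+-Q)}Y^\psi .
\]
Along the arch, \(\arg d\zeta\in(0,\pi/4)\) from \(0\) to \(\zeta_-\), and
\(\arg d\zeta\in(3\pi/4,\pi)\) from \(Q\) to \(\zeta_+\). By Lemma~\ref{wkb}(b),
\(f_1(\zeta_-)\to(1,0)^T\) in \(S_1\) and \(f_4(\zeta_+)\to(1,0)^T\) in \(S_4\). For
\(k\to+\infty\),
\[
 |\det(f_1,f_4)|=C|\Delta_k|e^{-k(2t_1-\Im Q)}=O(e^{-2\tau k})
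 \quad\text{for every }\tau<t_1-t_* .
\]
Choose such a \(\tau>t_1-t_0\). Lemma~\ref{rect} continues \(r\) to a rectangle
\(\mathcal R'\) which reaches below the height \(t_0\). The sets \(K(t_0)\), \(B_\pm\) and
\(\mathcal R'\) are convex, so the continuations agree on their intersections. Together they
cover \(K(t)\) for some \(t<t_0\), which is a contradiction.

Finally, \(\Delta_k(\lambda)\) is a nonzero odd entire function of exponential type in \(k\).
If it decayed exponentially on the real axis, its Fourier transform would be both analytic and
compactly supported. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The tie divides the lower half-plane into \(\Omega\) and two domains \(G_-\), \(G_+\), which
contain the points with \(c\le a\) and with \(c\ge b\) respectively. Let \(G_0\) be the union
of \(\Omega\), \((a,b)\) and the upper half-plane. Let \(D\) be the union of \(\Omega\),
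\((a,b)\) and the mirror image of \(\Omega\). All these domains are simply connected.

\emph{Necessity.} Suppose that \(\Gamma\) carries the spectrum. By Theorem~\ref{local}, \(q\)
is real analytic on \((-1,1)\). Every limit function \(u\) is harmonic off \(\Gamma\). By
\eqref{uU} and unique continuation, \(P\) continues to \(G_0\) and
\begin{equation}\label{limit}
 u=\Re P\ \text{ in }G_0,\qquad u=\pm\Im Q\ \text{ in }\overline{G_\pm},
\end{equation}
where (P3) is used to pass to the closures. Lemma~\ref{abel} now gives (i). The arc
\(\gamma_\infty\) lies in both closures, so \(\Im Q=0\) on it. The restriction of \(u\) to
\(\Gamma\) is continuous, hence \(u\) is continuous by (P4). In view of \eqref{PQ}, this says
that \(\Im Q^\pm\to0\) at \(\gamma_\pm\).

Formula \eqref{limit} determines \(u\) uniquely. So (P1) and Lemma~\ref{growth} give
\begin{equation}\label{point}
 0\le\limsup_{k\to+\infty}u_k(\lambda)\le u(\lambda),\qquad\lambda\in\Pi .
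\end{equation}
Hence \(\pm\Im Q\ge0\) on \(\gamma_\pm\), and \(u=|\Im Q|\) on \(\Gamma\). This completes (ii),
and (iii) follows from Lemma~\ref{growth}.

\emph{Sufficiency.} Assume (i)--(iii), and let \(u\) be a limit function. By
Lemma~\ref{growth} and (P1), \(u\le|\Im Q|\) on \(\Gamma\) outside a polar set. The function
\(u+\Im Q\) is subharmonic in \(G_-\). By \eqref{uU} it is bounded above and vanishes for
\(c<a\). By (ii) its upper limits on the boundary are nonpositive outside a polar set. By (P2)
it is nonpositive. It therefore attains its maximum inside \(G_-\) and vanishes identically.

The same argument applies to \(u-\Im Q\) in \(G_+\). It also applies to \(u-\Re P\) in \(G_0\),
since by Lemma~\ref{abel} and (ii) the function \(\Re P\) is harmonic there and has boundary
values \(|\Im Q|\) on \(\gamma_\pm\). Thus \eqref{limit} holds. Hence \(u_k\to u\) in
\(L^1_{\rm loc}\), and the Riesz measures converge to that of \(u\), which is supported on
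\(\Gamma\).

\emph{The limit measure.} It has no atoms, because \(u\) is finite. Near an interior point of
\(\gamma_\infty\) we have \(u=|\Im Q|\) and \(Q'\ne0\), which gives \(|dQ|/\pi\).

The boundary values of \(\Im Q^-\) are zero on \(\gamma_-\), equal to \(\Im Q\ge0\) on
\(\gamma_+\), and positive on \((a,b)\). So \(\Im Q^->0\) in \(\Omega\). Compose \(Q^-\) with a
conformal map of a half-plane onto the Jordan domain \(\Omega\), and apply the reflection
principle. It follows that near an interior point of \(\gamma_-\) the function \(Q^-\) extends
to a homeomorphism of a relative neighbourhood in \(\overline\Omega\) onto a half-disc, taking
\(\gamma_-\) to the real diameter. Near this point, \(u+\Im Q\) equals \(2\Im Q^-\) in \(\Omega\)
and \(0\) elsewhere. It is the uniform limit of \(\max(u+\Im Q,2t)\) as \(t\downarrow0\). The
Riesz measure of the latter function is \(|dQ^-|/\pi\) on the curve \(\Im Q^-=t\). This gives
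the formula on \(\gamma_-\), and \(\gamma_+\) is symmetric.

\emph{Absence of other eigenvalues in bounded sets.} Now let \(q\) be analytic on \([-1,1]\).
In each of the domains \(D\), \(G_-\), \(G_+\) let \(\Phi\) be the continuation of \(P\), so
that \(\Re\Phi=u\). By (P1), \(|\Delta_ke^{-k\Phi}|\le e^{o(k)}\) locally uniformly. It suffices
to prove that these functions are locally bounded. Indeed, by \eqref{outside} and Vitali's
theorem they then converge locally uniformly to a function without zeros.

Consider a path from \(-1\) to \(1\) such that \(q\) continues along it to the discs of radius
\(2\delta\) centred on it, and \(V=i(q-\lambda)\) is bounded and bounded away from zero in these
discs. Define
\[
 W_0^\pm=\pm\sqrt V,\qquad
 W_{j+1}^\pm=\pm\sqrt V\,\bigl(1-\eps(W_j^\pm)'/V\bigr)^{1/2}.
\]
If \(L\) is a large constant and \(\eps\) is small, Cauchy's inequality shows by induction that
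\(|W^\pm_{j+1}-W^\pm_j|\le C\eps2^{-j}\) in the discs of radius \(\delta-jL\eps\). Take
\(n=[\kappa k]\) with \(0<\kappa<\delta/(2L)\), and put \(W^\pm=W_n^\pm\). On the path,
\[
 W^\pm=\pm\sqrt V+O(\eps),\qquad \eps(W^\pm)'+(W^\pm)^2-V=O(2^{-n}).
\]
Set
\[
 \widetilde\Delta_k(\lambda)=
 \frac{\exp\bigl(k\int_{-1}^1W^+dz\bigr)}{W^+(-1)-W^-(-1)} .
\]
For \(\lambda\notin\overline\Pi\) use the real segment, with \(\Re\sqrt V>0\). The functions
\(y_\pm=\exp(k\int_{-1}^xW^\pm dx)\) solve the equation with an exponentially small relative
error, and \((y_+-y_-)/(W^+(-1)-W^-(-1))\) has the same initial data as \(\varphi\). Variation of
constants and Lemma~\ref{wkb}(a) show that \((\Delta_k-\widetilde\Delta_k)e^{-kP}\) is
exponentially small, locally uniformly off \(\overline\Pi\).

The real segment also serves to continue \(\widetilde\Delta_k\) along any curve in \(G_\pm\). In
\(D\), let \(Z\) be the discrete set of zeros of \(p'\); by (i) it does not meet \((a,b)\). Let
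\(\lambda\) move along a smooth curve in \(D\setminus Z\) starting in the upper half-plane.
Extend this motion to a compactly supported isotopy of \(D\setminus Z\). The isotopy deforms
\([a,b]\) into contours which avoid \(\lambda\) and \(Z\) and are unchanged near \(a\) and \(b\).
Their images under \(p\) are paths of the kind considered above.

In each case, by compactness, one value of \(\kappa\) serves along the whole curve. Thus
\(\widetilde\Delta_k\) continues analytically along a finite chain of discs independent of \(k\).
The function \(\widetilde\Delta_ke^{-k\Phi}\) stays bounded, because \(\int\sqrt V\,dz\) is the
continuation of \(P\). The difference \((\Delta_k-\widetilde\Delta_k)e^{-k\Phi}\) is at most
\(e^{o(k)}\) on every disc of the chain, and is exponentially small on the first. By the
two-constants theorem it is exponentially small on compact subsets of all of them. Hence
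\(\Delta_ke^{-k\Phi}\) is locally bounded in \(G_\pm\) and in \(D\setminus Z\). By the maximum
principle it is locally bounded in \(D\).

\emph{Large eigenvalues.} Let \(\lambda\in\overline\Pi\) with \(s\) large. In a fixed complex
neighbourhood of \([-1,1]\) we have \(\zeta(z)/\sqrt s=z+1+O(1/s)\). So the arch can be replaced
by the segment \([0,Q]\), on which \(r=O(s^{-3/2})\) and \(r'=O(s^{-2})\). For \(k\ge1\),
Lemma~\ref{wkb}(c) gives
\begin{equation}\label{sine}
 \Delta_k=\bigl(\omega(-1)\omega(1)\bigr)^{-1/2}
 \left[\sin kQ+O\bigl(k^{-1}s^{-3/2}e^{k|\Im Q|}\bigr)\right].
\end{equation}
Since \(|\sin kQ|\ge\sinh(k|\Im Q|)\), every eigenvalue with large \(s\) satisfies
\(\Im Q=O(s^{-3/2})\). On the other hand,
\(\Im Q=s^{-1/2}(c-\frac12\int_{-1}^1q\,dx)+O(s^{-5/2})\). Therefore
\(c=\frac12\int_{-1}^1q\,dx+O(1/s)\), both at these eigenvalues and on \(\gamma_\infty\). This
finishes the proof.
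\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Here \(p(w)=w+\eta\log w\), \(b=1\) and \(0<a<e^{-1/\eta}\). In the right half-plane, which
contains \(\overline\Pi\), we have \(\Re p'>1\). So \(p\) is univalent there, and \(q\in AM\).
Also \(0<q'<1\), and \(q(x)\to\max(x,0)\) uniformly as \(\eta\to0\).

Fix \(c\in(0,2/3)\) so small that
\[
 \Im\Bigl(\omega_0+\int_0^1\sqrt{1+i(c-x)}\,dx\Bigr)<0,\qquad\omega_0=\sqrt{1+ic},
\]
and take \(\lambda=c-i\). For small \(\eta\) we have \(\lambda\in\Pi\) and \(\Im Q<0\), so
\(t_*=0\). Since \(\Im\omega\le c/2\), we have \(t^*\le c\). Then \eqref{depth} gives
\(\Im Q^-(\lambda)\le c-2/3<0\).

Suppose that some tie carries the spectrum. By \eqref{limit} and \eqref{PQ}, the value
\(u(\lambda)\) is either \(\pm\Im Q\) or \(2\Im Q^--\Im Q\). In all cases
\(u(\lambda)\le|\Im Q|\). By \eqref{point} and Lemma~\ref{growth}, \(r\) is meromorphic in
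\(K(0)\). We show that it has a branch point there.

Let \(x_\eta=p(\eta)\). As \(\eta\to0\) we have \(x_\eta\to0\) and \(\zeta(x_\eta)\to\omega_0\),
where \(\Im\omega_0>0\). Continue \(z=p(w)\) and \(\zeta\) along the semicircle
\(w=\eta e^{-i\theta}\), \(0\le\theta\le\pi\). On it
\[
 z-x_\eta=\eta(e^{-i\theta}-1-i\theta),\qquad|dz|\le2\eta\,d\theta,\qquad
 \omega=\omega_0+O(\eta).
\]
So for small \(\eta\) the variable \(X=(\zeta-\zeta(x_\eta))/\omega_0\) satisfies
\(|X|\le3\eta\theta\) and \(\Im X\le-\eta\theta/2\). On the part of the arch where
\(|X|\le10\eta\) we have \(q=O(\eta)\), and hence \(|\Im X|=O(\eta)|X|\). Thus for \(\theta>0\)
our path runs strictly under the arch and within \(O(\eta)\) of \(\zeta(x_\eta)\). It therefore
lies in \(K(0)\), together with its endpoint \(\zeta_1\).

For \(\theta<\pi\) we have \(d\zeta/dw=\omega p'(w)\ne0\), and the continuation of \(r\) is
\(-i/(4\omega^3p'(w))\). At \(w=-\eta\) the function \(p'=1+\eta/w\) has a simple zero. Hence
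\(|r|\asymp|w+\eta|^{-1}\asymp|\zeta-\zeta_1|^{-1/2}\) at the end of the path. This is impossible
for a function meromorphic at \(\zeta_1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
Let \(T\) be the open triangle with vertices \(-1\), \(1\), \(-i\). For \(z,\xi\) in the closed
square, the mean value \(d(z,\xi)\) of \(q'\) on \([z,\xi]\) is nonzero, and
\(|\arg d|\le\pi/4\). So \(q\) is injective there. As \(z\) runs along the two lower sides from
\(-1\) to \(1\), the function \(\Re q\) does not decrease. The function \(\Im q\) does not increase
on the left side and does not decrease on the right side. Hence \(q(T)\subset\Pi\), and each line
\(\Re\lambda=c\in(a,b)\) meets \(q(T)\) in an interval starting at \(c\).

\emph{Construction of the tie.} For \(\lambda=q(\xi)\), with \(d=d(-1+\tau(\xi+1),\xi)\), we have
\begin{align*}
 Q^-&=e^{i\pi/4}(\xi+1)^{3/2}\int_0^1\sqrt{(1-\tau)d}\;d\tau,\\
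 \frac{dQ^-}{d\lambda}&=\tfrac12e^{i\pi/4}(\xi+1)^{1/2}
 \int_0^1\frac{d\tau}{\sqrt{(1-\tau)d}} .
\end{align*}
For \(\xi\in T\) the argument of the derivative lies in \((0,3\pi/8)\). So \(h_-=\Im Q^-\)
satisfies \(\partial_ch_->0\) and \(\partial_sh_-<0\). For \(\xi\ne-1\) on the left side,
\(\arg Q^-\in[-\pi/4,0]\). The value \(0\) would force \(\arg q'=\pi/4\) on \([-1,\xi]\), whereas
\(\arg q'\) tends to \(0\) or \(-\pi/4\) at \(-1\) along this side. Hence \(h_-<0\) there.
Symmetrically, \(h_+=-\Im Q^+\) satisfies \(\partial_ch_+<0\) and \(\partial_sh_+<0\), and is
negative for \(\xi\ne1\) on the right side. Both functions are positive on \((a,b)\), and
\(h_--h_+=\Im Q\).

It follows that \(\min(h_-,h_+)\) has exactly one zero \(s=g(c)\) on each vertical interval. The
function \(g\) is continuous and tends to \(0\) at \(a\) and \(b\). It increases strictly where
\(h_-\) alone vanishes, decreases strictly where \(h_+\) alone vanishes, and has a strict local
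maximum where both vanish. So it has no local minimum, and both functions vanish at exactly one
point \(\lambda_0\) of its graph. Let \(\gamma_-\) and \(\gamma_+\) be the parts of the graph to the
left and right of \(\lambda_0\). Let \(\gamma_\infty\) be the part of the curve \(\Im Q=0\) below
\(\lambda_0\). This tie satisfies (i) and (ii).

\emph{Transparency.} Let \(\lambda\in\Gamma\cap\Pi\) and
\(T_\lambda=\{z\in T:\Im q(z)>\Im\lambda\}\). Since \(\Re q'>0\), the vertical sections of
\(T_\lambda\) are intervals starting on the real axis. In \(T_\lambda\) the functions \(\omega\) and
\(\zeta\) are holomorphic and \(|\arg\omega|<\pi/4\). So \(\Im\zeta\) increases strictly with
\(\Im z\).

Traverse the lower boundary of \(T_\lambda\) from \(-1\) to \(1\). It consists of a part of the left
side of \(T\), possibly an arc on which \(\Im q=\Im\lambda\), and a part of the right side. On the
first part \(\Im\zeta\) does not increase, and on the last it does not decrease. On the middle arc
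\(|\arg dz|<\pi/4\), while \(\arg\omega=\pi/4\) for \(\Re q<c\) and \(\arg\omega=-\pi/4\) for
\(\Re q>c\). So \(\Im\zeta\) increases in the first case and decreases in the second.

The maximum of \(\Im\zeta\) on the lower boundary is therefore attained at \(\pm1\) or at the turning
point \(\xi=p(\lambda)\). At the latter, \(\Im\zeta(\xi)=h_-(\lambda)\le t_*\), because
\(\min(h_-,h_+)\le0\) outside \(\Omega\). Hence \(\Im\zeta\le t_*\) on the whole lower boundary.

For \(t_*<t<t^*\) the set \(\Im\zeta=t\) in \(T_\lambda\) is thus a single arc joining two points of
\((-1,1)\). On it \(d\zeta\) is real and nonzero, so it is mapped bijectively onto the chord at height
\(t\). It follows that \(z(\zeta)\) and \(r\) are holomorphic in \(K(t_*)\). This proves (iii).

\emph{Quantization.} The values of \(z(\zeta)\) lie in \(\overline T\), near which \(q\) is
holomorphic. So \(z(\zeta)\) and \(r\) continue across every point of the closed base of \(K(t_*)\)
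other than \(\zeta(\xi)=Q^-(\lambda)\).

For \(\lambda\in\gamma_\infty\setminus\{\lambda_0\}\), either there is no turning point in
\(\overline T\), or \(h_-(\lambda)<0=t_*\). In both cases \(r\) is holomorphic near \([0,Q]\), and
this persists for nearby \(\lambda\). By Lemma~\ref{wkb}(c), formula \eqref{sine} holds near every
such point.

Now take \(\lambda\in\gamma_-\setminus\{a,\lambda_0\}\). The base is a real segment starting at \(0\),
and \(Q^-\) is an interior point of it. It corresponds to the simple turning point \(\xi\). We use the
Airy connection formula \cite[Chapter~11]{O} in the following form. The three Stokes lines
\(\Im(\zeta-Q^-)=0\) divide a small disc about \(\xi\) into sectors. Choose one sector, and the branch
with \(\Im(\zeta-Q^-)<0\) in it. Then there are solutions \(y_1,y_2\) such that
\[
 y_{1,2}=\omega^{-1/2}e^{\mp ik(\zeta-Q^-)}(1+O(1/k))
\]
inside this sector, while on the opposite Stokes line
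\[
 y_2=O(1),\qquad
 y_1=C\omega^{-1/2}\bigl[\cos(k|\zeta-Q^-|-\pi/4)+O(1/k)\bigr],\quad|C|=2 .
\]
These formulas hold at a fixed distance from \(\xi\), locally uniformly in \(\lambda\), together with
the corresponding formulas for \(y'_{1,2}/k\).

Choose the sector lying under the right part of the base. It can be reached from \(Q\) by going up the
arch almost to the base, and then along a slowly rising segment just under the base.
Lemma~\ref{wkb}(b) on this path gives
\[
 \psi=\tfrac i2\,\omega(1)^{-1/2}e^{ikQ^+}
 \bigl[(1+O(1/k))y_1+O(e^{-\kappa k})y_2\bigr],\qquad\kappa>0 .
\]
The opposite Stokes line is the left part of the base. We pass from its point \(Q^--\delta\) to \(0\)
by Lemma~\ref{wkb}(c). All these paths persist under small changes of \(\lambda\). So near the chosen
point
\[
 \Delta_k=C(\lambda)e^{ikQ^+}
 \left[\cos(kQ^--\pi/4)+O\bigl(k^{-1}e^{k|\Im Q^-|}\bigr)\right],
\]
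where \(C(\lambda)\) is holomorphic and nonzero. The arc \(\gamma_+\) is symmetric.

The derivatives of \(Q^\pm\) and \(Q\) do not vanish at the points in question, and
\(|Q'|\asymp s^{-1/2}\) for large \(s\). Rouch\'e's theorem, applied to the last formula and to
\eqref{sine} in the variables \(kQ^\pm\) and \(kQ\), completes the proof.
\end{proof}

We close by indicating what is borrowed. The idea that localization of a spectrum is equivalent to
meromorphic continuation with trivial monodromy, into the region between a convex curve and its chord,
is due to Ishkin \cite{I}. He studied the large eigenvalues of one fixed Sturm--Liouville operator on a
curve. Lemma~\ref{growth} is a counterpart of his criterion. The factorization with a parameter used in
Lemma~\ref{rect} is a standard tool of the Riemann--Hilbert method \cite{FIKN}.

The first half of Theorem~\ref{local} is a local one-dimensional form of an effect known for analytic
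symbols \cite{DSZ}. The second half follows the principle, found by Sj\"ostrand \cite{Sj} for
resonances, that analytic singularities of the distribution function of a potential produce spectrum.
Subharmonic limits are used in related problems in \cite{EGS} and by Shapiro \cite{Sha}. The latter paper
proves an analogue of \eqref{uU} for locally Toeplitz matrices, and gives sufficient conditions for
concentration on arcs in the discrete Schr\"odinger case. The profile of Theorem~\ref{counter} is a
smoothed corner; piecewise linear profiles were studied by Redparth \cite{Re}. Our results concern
problem \eqref{model} only, and we do not claim them for the fourth order equation.

\end{document}
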